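# Non-oscillatory vacuum of Hadamard type in universes without symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-oscillatory (NO) vacuum of Loop Quantum Cosmology is selected by minimizing the time variation of the power spectrum. Its Hadamard property has been argued on homogeneous backgrounds, by matching an asymptotic series with that of the States of Low Energy (SLEs). In this work we study the exact minimizer and drop homogeneity. Measuring the variation in mean square over a smooth time window, we define the NO vacuum on every globally hyperbolic spacetime with compact spatial sections. We prove that it exists if and only if no nonzero solution is static on the window, and that it is then unique and Hadamard. In flat homogeneous universes it is given by a $3\times3$ eigenvalue problem, and it agrees with the SLEs to all orders in the ultraviolet. There, the original total-variation measure with a smooth window also gives a Hadamard state, provided the derivative of the effective mass has no zero on the support of the window.

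## I. Introduction

Martín de Blas and Olmedo [1] proposed to fix the vacuum of cosmological perturbations in Loop Quantum Cosmology (LQC) by minimizing, for each mode $u_k$, the integral of $|\partial_\eta|u_k|^2|$ over a time interval. Elizaga Navascués, Mena Marugán and Prado [2] later singled out the only ultraviolet (UV) expansion of the modes that is free of oscillations, using the asymptotic Hamiltonian diagonalization of [3]. Martín-Benito, Neves and Olmedo [4] observed that this expansion is the one found in [5] for the States of Low Energy (SLEs) of Olbermann [6]. They concluded that the non-oscillatory (NO) vacuum is Hadamard. See [7] for a recent review.

Two questions remain after that argument. First, the expansion is not derived from the minimization, so one still has to show that a minimizer obeys it. Second, the prescription needs decoupled modes. The same is true of the extensions of SLEs to separable and Bianchi I metrics [8, 9], and of asymptotic diagonalization in Kantowski-Sachs spacetimes [10]. On a general background all modes mix.

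In this work we answer both questions for a smeared version of the prescription. We square the integrand and replace the interval by a smooth window, as is done for SLEs and as Brum and Fredenhagen did for the Sorkin-Johnston state [11]. The resulting functional makes sense without any symmetry. We determine exactly when it has a minimizer, and prove that the minimizer is unique and Hadamard. We assume no adiabatic expansion for it and no positivity of the energy. In homogeneous universes we also treat the original, unsquared integrand. We make no claim about windows with sharp endpoints.

The starting point is that $(\partial_\eta|u_k|^2)^2$ is the excess of the uncertainty product over its minimum, and that it measures the distance between a state and its time reflection. Minimal uncertainty has been used in other ways to select vacua [12, 13]. Our functional is an infinite-dimensional Kempf-Ness function [14]. Corichi and Cortez [15] have recently applied the finite-dimensional theory to the instantaneous Hamiltonian. We obtain strong convexity from an expansion property, an idea that we take from operator scaling [16, 17].

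Section II defines the NO vacuum and states the main result. Section III studies the time average and proves the Hadamard property. Section IV settles existence and uniqueness. Section V returns to homogeneous universes and compares with SLEs, and Section VI contains our conclusions. An appendix treats kinetic dominance. We set the speed of light and $\hbar$ equal to one.

## II. Cosmological perturbations and the NO vacuum without symmetries

Let us consider a smooth globally hyperbolic spacetime with a compact Cauchy surface $\Sigma$. Its metric can be written as $-N^2d\eta^2+\gamma_{ij}dx^idx^j$, where $N$ and $\gamma$ depend on all coordinates [18]. We fix such a splitting. Let $\phi$ be a real field with $(-\Box+\mathcal V)\phi=0$, where $\mathcal V$ is any smooth real function.

Choose a smooth positive density $\mu$ on $\Sigma$, and set $z^2=\sqrt\gamma/(N\mu)$ and $u=z\phi$. The field equation becomes

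$$u''+A(\eta)u=0,\qquad Au=-\frac1{z\mu}\partial_i\Big(\mu z^2N^2\gamma^{ij}\partial_j\frac uz\Big)+\Big(N^2\mathcal V-\frac{z''}z\Big)u, \tag{2.1}$$

where a prime denotes $\partial_\eta$. The operator $A(\eta)$ is real, elliptic and self-adjoint on $L^2(\Sigma,\mu)$. In a flat FLRW universe in conformal time, $z$ is the scale factor $a$, and (2.1) reduces to

$$u_k''+(k^2+s(\eta))u_k=0,\qquad u_k\bar u_k'-\bar u_ku_k'=i. \tag{2.2}$$

Since $\mathcal V$ is arbitrary, any smooth effective mass $s$ is allowed, including those of scalar and tensor perturbations in hybrid LQC [19].

A *window* is a smooth function $w(\eta)$ that is positive on $(\eta_0,\eta_f)$, vanishes elsewhere and has integral one. It plays the role of the squared test function of an SLE. We write $\int$ for $\int d\eta$. For one mode we consider

$$I_\nu(u_k)=\int w\,\big|\partial_\eta|u_k|^2\big|^\nu,\qquad \nu=1,2. \tag{2.3}$$

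The normalization in (2.2) gives

$$(\partial_\eta|u_k|^2)^2=4|u_k|^2|u_k'|^2-1. \tag{2.4}$$

The right-hand side has a meaning without modes. Let $\mathsf G(\eta)$ be the symmetrized covariance of $(u,u')$ at time $\eta$ in a pure quasi-free state. Purity means that

$$\mathsf G=\begin{pmatrix}Q&C\\C^T&P\end{pmatrix},\qquad \mathsf G^{-1}=4\begin{pmatrix}P&-C^T\\-C&Q\end{pmatrix}. \tag{2.5}$$

Thus $4QP-1=4C^2$ and $CQ=QC^T$, while $Q'=C+C^T$. For finitely many degrees of freedom, in an eigenbasis of $Q$ with eigenvalues $q_j$, these relations give

$$\operatorname{tr}(4QP-1)=\sum_{j,l}\frac{4q_jq_l}{(q_j+q_l)^2}\,(Q')_{jl}^2 .$$

This is a mean square of the time variation of the equal-time two-point function $Q$. For decoupled modes it is the sum of the terms (2.4).

For a field the trace need not converge, so we only compare nearby states. We call a pure quasi-free state *admissible* if its covariance is bounded on the phase space $H^{1/2}(\Sigma)\oplus H^{-1/2}(\Sigma)$. For modes this only requires $k|u_k|^2$ and $|u_k'|^2/k$ to be bounded at large $k$. An admissible state need not be unitarily equivalent to a Hadamard one. If two admissible covariances differ by a trace-class operator, we put

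$$\Delta(2,1)=4\int w\,\operatorname{tr}(Q_2P_2-Q_1P_1). \tag{2.6}$$

An admissible state $1$ is an *NO vacuum* if $\Delta(2,1)\ge0$ for every such state $2$. This replaces minimization mode by mode. Finally, a solution of (2.1) is *static* if $u'=0$ on $(\eta_0,\eta_f)\times\Sigma$.

**Theorem.** *An NO vacuum exists if and only if (2.1) has no nonzero static solution, that is,*

$$\bigcap_{\eta_0<\eta<\eta_f}\ker A(\eta)=\{0\}. \tag{2.7}$$

*In that case it is unique and Hadamard, and it strictly minimizes (2.6) among all pure quasi-free Hadamard states.*

## III. Effect of the time average: the Hadamard property

### A. Reference state and time reflections

We describe states relative to an auxiliary Hadamard state. Let $\Psi^n$ denote the smooth families, on $[\eta_0,\eta_f]$, of pseudodifferential operators of order $n$ on $\Sigma$. Let $\Theta$ be complex conjugation. Put $\epsilon=(A+c)^{1/2}$ with $c$ a large constant, and

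$$\psi_0=(\epsilon^{1/2}u+i\epsilon^{-1/2}u')/\sqrt2 .$$

We use the standard decoupling of positive and negative frequencies [20–22], in the following form. There is an invertible canonical transformation $\psi=(1+r_1+r_2\Theta)\psi_0$, with $r_1,r_2\in\Psi^{-1}$, that turns (2.1) into

$$\psi'=-ih(\eta)\psi,\qquad h=h^*,\qquad h-\epsilon\in\Psi^0, \tag{3.1}$$

and the Fock vacuum of $\psi$ is Hadamard.

Let us recall how (3.1) is reached. The generator for $\psi_0$ is $-ih+g\Theta$ with $g=g^T\in\Psi^0$. The transformation $e^{q\Theta}$, with $q=\frac i4(\epsilon^{-1}g+g\epsilon^{-1})$, lowers the order of $g$ by one. Iteration and asymptotic summation leave a smoothing $g$. If $\tilde V$ and $V$ are the evolutions with and without this remainder, $V\tilde V^{-1}$ is canonical, equals $1$ up to a smoothing operator, and removes it.

We identify a solution with $\psi(\eta_0)\in\mathcal H=L^2(\Sigma;\mathbb C)$. From now on $\mathcal H$ is a *real* Hilbert space with product $(\cdot,\cdot)=\operatorname{Re}\langle\cdot,\cdot\rangle$. Adjoints, traces and the Hilbert-Schmidt norm $\|\cdot\|_2$ refer to this structure. The symplectic form is proportional to $(i\,\cdot,\cdot)$. Every operator splits into complex-linear and antilinear parts,

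$$T_{\rm l}=\tfrac12(T+i^{-1}Ti),\qquad T_{\rm a}=\tfrac12(T-i^{-1}Ti).$$

We write $\mathcal H^m=H^m(\Sigma;\mathbb C)$ and $\Lambda=\epsilon(\eta_0)$. A family of operators has *order* $n$ if it maps $\mathcal H^m$ to $\mathcal H^{m-n}$ for all real $m$, with bounds uniform in $\eta$.

We normalize covariances so that the reference state has covariance $1$. An admissible state is then a bounded positive symmetric operator $\Gamma$ with

$$\Gamma^{-1}=i^{-1}\Gamma i. \tag{3.2}$$

In particular $\|\Gamma^{-1}\|=\|\Gamma\|$, and $\Gamma^{1/2}$ is canonical. The state is Hadamard if and only if $\Gamma-1$ has a smooth kernel.

Let $X(\eta)$ be the map on solutions that reflects the data at time $\eta$, sending $(u,u')$ to $(u,-u')$. It acts on $\psi_0(\eta)$ as $\Theta$. Hence

$$X=V^*(\Theta+\kappa)V,\qquad X^2=1,\qquad X^*=iXi, \tag{3.3}$$

where $\kappa\in\Psi^{-1}+\Psi^{-1}\Theta$, and $V(\eta)$ is the unitary evolution of (3.1), which has order $0$. The last identity holds because $X$ reverses the symplectic form. We put

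$$M=\sup_\eta\|X(\eta)\|,\qquad \mathcal TK=\int w\,XKX^* .$$

By (2.5), the product of the reflected covariance with $\mathsf G^{-1}$ has diagonal blocks $8QP-1$ and $8PQ-1$. Therefore

$$4\Delta(\Gamma_2,\Gamma_1)=\int w\,\operatorname{tr}\big(X\Gamma_2X^*\Gamma_2^{-1}-X\Gamma_1X^*\Gamma_1^{-1}\big). \tag{3.4}$$

By (3.2), the states that differ from $\Gamma$ by a trace-class operator are exactly

$$\Gamma_Y=\Gamma^{1/2}e^Y\Gamma^{1/2},$$

with $Y$ symmetric, antilinear and trace class. Let $X_\Gamma=\Gamma^{-1/2}X\Gamma^{1/2}$, which also satisfies the last two identities in (3.3). In an orthonormal eigenbasis $Ye_j=y_je_j$, Eq. (3.4) reads

$$4\Delta(\Gamma_Y,\Gamma)=\sum_{j,l}m_{jl}\,(e^{y_l-y_j}-1),\qquad m_{jl}=\int w\,(e_j,X_\Gamma e_l)^2. \tag{3.5}$$

The row and column sums of $m_{jl}$ are at most $M^2\|\Gamma\|^2$, so the series converges absolutely. Its part linear in $Y$ is $\operatorname{tr}(YG_\Gamma)$, where

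$$G_\Gamma=\int w\,(X_\Gamma^*X_\Gamma-X_\Gamma X_\Gamma^*)=-2(B_\Gamma)_{\rm a},\qquad B_\Gamma=\int w\,X_\Gamma X_\Gamma^*. \tag{3.6}$$

The operator $G_\Gamma$ is symmetric and antilinear, so it vanishes at a minimum. Conversely, $e^x-1\ge x$ shows that $G_\Gamma=0$ implies $\Delta\ge0$. Thus

$$\Gamma\text{ is an NO vacuum}\iff G_\Gamma=0\iff B_\Gamma\text{ commutes with }i. \tag{3.7}$$

Unlike the equation for an SLE, this condition contains the unknown state inside the time average. We therefore need to know how $\mathcal T$ acts on operators with no regularity.

### B. Smoothing by the time average

**Lemma 1.** *Let $m\ge0$ and let $K:\mathcal H\to\mathcal H^m$ be bounded. Then:*

1. *$\mathcal TK$ is bounded from $\mathcal H^1$ to $\mathcal H^{m+1}$.*
2. *$\|\Lambda^{m+1/2}(\mathcal TK)_{\rm a}\|\le b_m\|\Lambda^mK\|$, with $b_m$ independent of $K$.*
3. *$(\mathcal T1)_{\rm a}$ has a smooth kernel.*

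*Proof.* Let $\bar h=\Theta h\Theta$. Since $\epsilon$ is real, $\bar h-h\in\Psi^0$. Differentiating (3.3), we find

$$X'=i\Omega X+R,\qquad \Omega=V^*(2h+c')V\ge1, \tag{3.8}$$

where $c'$ is a large constant and $R$ has order $0$. The operator $\Omega$ is self-adjoint and commutes with $i$. Its powers $\Omega^a$ have order $a$ [23], and $\Omega'=2V^*h'V$ has order $1$.

It suffices to derive the bounds for smoothing $K$. The general case follows by cutting off $K$ on both sides with spectral projections of $\Lambda$ and taking weak limits.

For the first claim, we insert $X=-i\Omega^{-1}(X'-R)$ in the left factor of $\mathcal TK$ and integrate by parts:

$$\mathcal TK=i\int\big[(w\Omega^{-1})'XKX^*+w\Omega^{-1}XK(X^*)'+w\Omega^{-1}RKX^*\big].$$

Here $(w\Omega^{-1})'$ has order $-1$ and $(X^*)'$ has order $1$. Each term therefore maps $\mathcal H^1$ to $\mathcal H^{m+1}$.

For the second claim, put $Z=XKX^*$ and $E=RKX^*+XKR^*$. Equation (3.8) gives

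$$Z_{\rm a}'=iLZ_{\rm a}+E_{\rm a},\qquad LT=\Omega T+T\Omega .$$

The two frequencies add, so $L$ is invertible:

$$L^{-1}T=\int_0^\infty d\tau\,e^{-\tau\Omega}Te^{-\tau\Omega}.$$

We say that $T$ has type $(a,b)$ if $\Lambda^aT\Lambda^b$ is bounded. For $a\ge0$ we have $\|\Omega^ae^{-\tau\Omega}\|\le\text{const}\cdot\tau^{-a}e^{-\tau/2}$. Hence $L^{-1}$ raises the type by $(a,b)$ whenever $a,b\ge0$ and $a+b<1$.

Let $\Xi=L^{-1}Z_{\rm a}$. Differentiating $L\Xi=Z_{\rm a}$ gives $\Xi'=iZ_{\rm a}+L^{-1}(E_{\rm a}-\Omega'\Xi-\Xi\Omega')$. Integrating against $w$, we obtain

$$(\mathcal TK)_{\rm a}=i\int\big[w'\Xi+wL^{-1}(E_{\rm a}-\Omega'\Xi-\Xi\Omega')\big]. \tag{3.9}$$

The operators $Z_{\rm a}$ and $E_{\rm a}$ have type $(m,0)$. So $\Xi$ has both the types $(m+\frac34,0)$ and $(m+\frac14,\frac12)$. It follows that $\Omega'\Xi$ has type $(m-\frac14,0)$ and $\Xi\Omega'$ has type $(m+\frac14,-\frac12)$. After applying $L^{-1}$, every term of (3.9) has type $(m+\frac12,0)$, with norm bounded by a multiple of $\|\Lambda^mK\|$.

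For the third claim, (3.3) gives $(\mathcal T1)_{\rm a}=\int V^*g\Theta V$, with $g\in\Psi^{-1}$ vanishing to all orders at $\eta_0$ and $\eta_f$. Given any such $g\in\Psi^n$, let $q=-i(2h+c')^{-1}g$. Then

$$(V^*q\Theta V)'=V^*(ihq+iq\bar h+q')\Theta V=V^*(g-\tilde g)\Theta V,\qquad \tilde g\in\Psi^{n-1}.$$

The left-hand side integrates to zero, so we may replace $g$ by $\tilde g$. By iteration, the integral has every negative order. ∎

### C. Every NO vacuum is Hadamard

Let $\Gamma=1+K$ be an NO vacuum, and set $B=\mathcal T\Gamma=\Gamma^{1/2}B_\Gamma\Gamma^{1/2}$. The operators $B$, $B_{\rm l}$ and $B_\Gamma$ are positive and invertible. For any bounded, positive, invertible $T$ commuting with $i$,

$$\frac1\pi\,\text{p.v.}\!\int_{\mathbb R}d\lambda\,(\lambda-Ti)^{-1}=i .$$

This applies to $B_{\rm l}$ and, by (3.7), to $B_\Gamma$. From (3.2) we have $Bi=\Gamma^{1/2}(B_\Gamma i)\Gamma^{-1/2}$ and $\Gamma^{1/2}i\Gamma^{-1/2}=\Gamma i$. Subtracting the two integrals gives

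$$Ki=\frac1\pi\int_{\mathbb R}d\lambda\,(\lambda-B_{\rm l}i)^{-1}\,B_{\rm a}i\,(\lambda-Bi)^{-1}. \tag{3.10}$$

On $\mathcal H$, both resolvents are $O((1+|\lambda|)^{-1})$.

Lemma 1 with $m=0$ shows that $B_{\rm a}$ is compact. By (3.10), so is $K$. Since $XX^*-1$ has order $-1$, the operator $B-1=\int w\,(XX^*-1)+\mathcal TK$ is compact too.

Suppose now that $K:\mathcal H\to\mathcal H^m$ is bounded, which is true for $m=0$. Lemma 1 shows that $B_{\rm a}=(\mathcal T1)_{\rm a}+(\mathcal TK)_{\rm a}$ maps $\mathcal H$ to $\mathcal H^{m+1/2}$. It also shows that $B$ is bounded on $\mathcal H^{m+1}$, because $\mathcal T1$ has order $0$.

Thus $B_{\rm l}-1$ is compact on $\mathcal H$ and bounded on $\mathcal H^{m+1}$. It is then compact on $\mathcal H^{m+1/2}$. Indeed, composing it with the projection onto $\Lambda>n$ gives operators that tend to zero in norm on $\mathcal H$ and stay bounded on $\mathcal H^{m+1}$, and we can interpolate.

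On $\mathcal H^{m+1/2}$, the operator $\lambda-B_{\rm l}i$ is therefore a compact perturbation of $\lambda-i$. It is injective for real $\lambda$, hence invertible. Its inverse is $O((1+|\lambda|)^{-1})$, by continuity in $\lambda$ and the Neumann series. Equation (3.10) now shows that $K:\mathcal H\to\mathcal H^{m+1/2}$ is bounded.

By induction, $\Lambda^mK$ is bounded for every $m$. Since $K$ is symmetric, interpolation shows that $\Lambda^mK\Lambda^m$ is bounded for every $m$ as well. So $K$ has a smooth kernel, and we conclude that the NO vacuum is Hadamard.

## IV. Existence and uniqueness of the NO vacuum

The functional could fail to have a minimum by decreasing along an infinite squeezing. Such a squeezing expands a subspace $S\subset\mathcal H$ that is *isotropic*, meaning $iS\perp S$. We will show that, under (2.7), the reflections move every finite-dimensional isotropic subspace by a definite amount.

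### A. Isotropic subspaces

Let $\Pi$ be the orthogonal projection onto $S$, and define

$$\mathcal F_\Gamma(S)=\int w\,\|(1-\Pi)X_\Gamma\Pi\|_2^2 .$$

**Lemma 2.** *If (2.7) holds, there is $c_0>0$ such that*

$$\mathcal F_\Gamma(S)\ge c_0\|\Gamma\|^{-2}\dim S$$

*for every admissible $\Gamma$ and every finite-dimensional isotropic $S$.*

*Proof.* The subspace $\tilde S=\Gamma^{1/2}S$ is isotropic, and its projection satisfies

$$(1-\tilde\Pi)X\tilde\Pi=(1-\tilde\Pi)\Gamma^{1/2}\,[(1-\Pi)X_\Gamma\Pi]\,\Gamma^{-1/2}\tilde\Pi .$$

So $\mathcal F_1(\tilde S)\le\|\Gamma\|^2\mathcal F_\Gamma(S)$, and it is enough to take $\Gamma=1$.

Write $\mathcal F=\mathcal F_1(S)$, $d=\dim S$ and $D=\mathcal T\Pi\ge0$. Since $X^2=1$, we have $\|Xv\|\ge\|v\|/M$. Together with Lemma 1, this gives

$$\operatorname{tr}[(1-\Pi)D]=\mathcal F,\qquad \operatorname{tr}D\ge d/M^2,\qquad \|\Lambda^{1/2}D_{\rm a}\|\le b_0. \tag{4.1}$$

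*Large dimension.* Isotropy means $i\Pi i^{-1}\le1-\Pi$. Therefore

$$2\operatorname{tr}(\Pi D_{\rm a})=\operatorname{tr}(\Pi D)-\operatorname{tr}(i\Pi i^{-1}D)\ge d/M^2-2\mathcal F .$$

The left-hand side is at most $2b_0$ times the sum of the $d$ largest eigenvalues of the compact operator $\Lambda^{-1/2}$. That sum is $o(d)$. Hence $\mathcal F\ge d/(4M^2)$ for all $d$ above some $d_0$.

*Fixed dimension.* It remains to exclude a sequence $S_n$ of fixed dimension $d\ge1$ with $\mathcal F_n\to0$. From (4.1) we get $\|(1-\Pi_n)D_n\|\le M\mathcal F_n^{1/2}$. Since $\Pi_ni\Pi_n=0$, this implies

$$\|2(D_n)_{\rm a}\Pi_n-\Pi_nD_n\Pi_n\|\to0. \tag{4.2}$$

On $S_n$, the least singular value of $\Pi_nX\Pi_n$ is at least $M^{-1}-\|(1-\Pi_n)X\Pi_n\|$, and the same holds for its adjoint. For a unit vector $v\in S_n$, Minkowski's inequality then gives

$$(v,D_nv)^{1/2}=\Big(\int w\,\|\Pi_nX^*v\|^2\Big)^{1/2}\ge M^{-1}-\mathcal F_n^{1/2}.$$

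For large $n$, every unit vector of $S_n$ thus has the form $\Pi_nD_nv$ with $v\in S_n$ and $\|v\|\le2M^2$. By (4.1) and (4.2), it lies within $o(1)$ of a fixed ball of $\mathcal H^{1/2}$. This ball is precompact in $\mathcal H$, so orthonormal bases of $S_n$ converge along a subsequence. Their limit spans an isotropic subspace $S$ of dimension $d$ with $\mathcal F_1(S)=0$. In other words, $X(\eta)S=S$ throughout the window.

*Invariant subspaces are static.* Let $U(\eta)$ map a solution to its Cauchy data $(u,p)$ at time $\eta$, with $p=u'$. Then

$$X=U^{-1}X_0U,\qquad U'=\mathcal AU,\qquad X_0(u,p)=(u,-p),\qquad \mathcal A(u,p)=(p,-Au).$$

Since $S$ is finite-dimensional, the derivative $X'=-2U^{-1}\mathcal AX_0U$, taken in $\mathcal H^{-1}$, also preserves $S$. So $U(\eta)S$ is invariant under both $X_0$ and $\mathcal A$. If it contains $(u,p)$, it contains $(0,p)$ and $(p,0)$. The symplectic product of these two vectors is $\pm\|p\|_{L^2}^2$, and isotropy forces $p=0$. Every element of $S$ is therefore static, which contradicts (2.7). ∎

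### B. Strong convexity

Assume (2.7). We convert Lemma 2 into a bound on (3.5) by the usual proof of Cheeger's inequality. Write $x_+=\max(x,0)$ and $t_j=(y_j)_+$.

Multiplication by $i$ exchanges the eigenspaces of $Y$ with opposite eigenvalues. Hence $\sum_jt_j^2=\frac12\|Y\|_2^2$. For the same reason, the finite-dimensional space $S_\tau=\operatorname{span}\{e_j:y_j>\tau\}$ is isotropic for every $\tau>0$. Lemma 2 and the Cauchy-Schwarz inequality give

$$\begin{aligned}
\frac{c_0}{\|\Gamma\|^2}\sum_jt_j^2&\le\int_0^\infty d\tau\,2\tau\,\mathcal F_\Gamma(S_\tau)=\sum_{j,l}m_{jl}(t_l^2-t_j^2)_+\le2\sum_{j,l}m_{jl}\,t_l\,(y_l-y_j)_+\\
&\le2M\|\Gamma\|\Big(\sum_lt_l^2\Big)^{1/2}\Big(\sum_{j,l}m_{jl}(y_l-y_j)_+^2\Big)^{1/2}.
\end{aligned}$$

Inserting $e^x-1\ge x+\frac12x_+^2$ in (3.5), we arrive at

$$4\Delta(\Gamma_Y,\Gamma)\ge\operatorname{tr}(YG_\Gamma)+\delta\,\|\Gamma\|^{-6}\|Y\|_2^2,\qquad \delta=\frac{c_0^2}{16M^2}. \tag{4.3}$$

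### C. Completion of the proof

*Existence.* Assume (2.7), and consider $\Phi(\Gamma)=\Delta(\Gamma,1)$ on the states with $\Gamma-1$ of trace class. Note that $\Delta(\Gamma_2,\Gamma_1)=\Phi(\Gamma_2)-\Phi(\Gamma_1)$. By Lemma 1, $G_1=-2(\mathcal T1)_{\rm a}$ is Hilbert-Schmidt. Then (4.3) gives

$$4\Phi(e^Y)\ge-\|G_1\|_2\|Y\|_2+\delta\|Y\|_2^2 .$$

So $\Phi$ is bounded below, and a minimizing sequence $\Gamma_n$ is bounded in norm.

For two of its elements, let

$$\Gamma=\Gamma_n^{1/2}\big(\Gamma_n^{-1/2}\Gamma_{n'}\Gamma_n^{-1/2}\big)^{1/2}\Gamma_n^{1/2}$$

be their geometric mean. It belongs to the same class, its norm is bounded independently of $n$ and $n'$, and $\Gamma\Gamma_n^{-1}\Gamma=\Gamma_{n'}$. Thus, if $\Gamma_n=\Gamma_Y$, then $\Gamma_{n'}=\Gamma_{-Y}$. Adding (4.3) for $Y$ and $-Y$ yields

$$\tfrac12\delta\|\Gamma\|^{-6}\|Y\|_2^2\le\Phi(\Gamma_n)+\Phi(\Gamma_{n'})-2\inf\Phi\longrightarrow0 .$$

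Hence $\Gamma_n$ converges in norm to an admissible $\Gamma_\infty$.

Now fix any symmetric, antilinear, trace-class $Y$. We have $\Delta((\Gamma_n)_Y,\Gamma_n)\ge\inf\Phi-\Phi(\Gamma_n)$, and the right-hand side tends to zero. Since $X_{\Gamma_n}\to X_{\Gamma_\infty}$ in norm, uniformly in $\eta$, the left-hand side tends to $\Delta((\Gamma_\infty)_Y,\Gamma_\infty)$. So $\Gamma_\infty$ is an NO vacuum.

*Uniqueness.* Let $\Gamma$ be an NO vacuum. It is Hadamard by Section III, so any other pure quasi-free Hadamard state has the form $\Gamma_Y$ with $Y\neq0$ of trace class. By (3.7) and (4.3), $\Delta(\Gamma_Y,\Gamma)>0$, which is the strict minimality. A second NO vacuum would be such a state, and would have to satisfy $\Delta(\Gamma,\Gamma_Y)=-\Delta(\Gamma_Y,\Gamma)\ge0$. This is impossible.

*Necessity of (2.7).* Suppose that $\Gamma$ is an NO vacuum and that $v\neq0$ is static. Scale $v$ so that $e=\Gamma^{-1/2}v$ has unit norm. On the window $X_\Gamma e=e$, so $(e,X_\Gamma^*e)=1$ and

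$$0=(e,G_\Gamma e)=\int w\,\big(1-\|X_\Gamma^*e\|^2\big)=-\int w\,\|X_\Gamma^*e-e\|^2 .$$

Using $X_\Gamma^*=iX_\Gamma i$, we get $X_\Gamma ie=-ie$. The nonzero solution $\Gamma^{1/2}ie$ then has $u=0$ on the whole window. Its Cauchy data vanish there, which is a contradiction. This completes the proof of the Theorem. ∎

## V. Comparison between NO vacua and SLEs in homogeneous universes

Let us return to (2.2), now with spatial sections $\mathbb R^3$, and consider both functionals (2.3). We assume that $s$ is not a nonpositive constant on the window, so that no mode is static.

We use the standard all-order WKB solutions [5, 6, 24]. These are exact solutions $v_k=(2F_k)^{-1/2}e^{-i\int^\eta F_k}$ for which

$$|v_k|^2\sim\frac1{2k}\Big(1-\frac{s}{2k^2}+\cdots\Big) \tag{5.1}$$

is a full asymptotic series. It is uniform in $\eta$ and can be differentiated term by term. This is the series considered in [2, 4, 5]. We extend $v_k$ continuously down to $k=0$. A family $u_k=\alpha v_k+\beta\bar v_k$ defines a Hadamard state if $\beta$ is bounded and $O(k^{-\infty})$, that is, if it decays faster than any power. Every SLE has $\beta=O(k^{-\infty})$.

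Write $|\beta|=\sinh r$ and $\theta=\arg(\alpha\bar\beta)$. Then $\partial_\eta|u_k|^2=\mathbf x\cdot\mathbf n(\eta)$, where

$$\mathbf x=(\cosh2r,\ \sinh2r\cos\theta,\ \sinh2r\sin\theta),\qquad \mathbf n=\partial_\eta\big(|v_k|^2,\ \operatorname{Re}v_k^2,\ -\operatorname{Im}v_k^2\big).$$

The states of one mode thus form the unit hyperboloid, and $I_\nu^{1/\nu}$ is a seminorm in $\mathbf x\in\mathbb R^3$.

For a future null vector $\mathbf x$, we have $\mathbf x\cdot\mathbf n=\partial_\eta y^2$ with $y$ a nonzero real solution. As $y$ is not static, the seminorm is positive on null vectors. So $I_\nu$ tends to infinity along the hyperboloid.

Along a geodesic of the hyperboloid, $\mathbf x\cdot\mathbf n=g_+(\eta)e^\tau+g_-(\eta)e^{-\tau}$. The functions $g_\pm$ come from null vectors and do not vanish identically, so $I_\nu$ is strictly convex in $\tau$. Each $I_\nu$ therefore has a unique minimizer, up to the phase of $u_k$. The coercivity is locally uniform in $k$, so the minimizer depends continuously on $k\in[0,\infty)$.

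*Mean square.* For $\nu=2$, the Lagrange condition is

$$\mathsf N\mathbf x=\lambda\operatorname{diag}(1,-1,-1)\,\mathbf x,\qquad \mathsf N=\int w\,\mathbf n\mathbf n^T. \tag{5.2}$$

By convexity, the NO vacuum is the unique solution of (5.2) on the hyperboloid. Any normalized fiducial solution may be used here. This is the counterpart of Olbermann's closed formula for SLEs.

To estimate $\beta$, define

$$d_1=\int w\,(|v_k|^2)'(v_k^2)',\qquad d_2=\int w\,[(v_k^2)']^2 .$$

Equation (2.4) gives $|(v_k^2)'|^2=1+[(|v_k|^2)']^2$. With $J=I_2(v_k)$, we find

$$I_2(u_k)=J\cosh^22r+\operatorname{Re}(e^{i\theta}d_1)\sinh4r+\tfrac12\big[1+J+\operatorname{Re}(e^{2i\theta}d_2)\big]\sinh^22r .$$

Setting the derivative with respect to $r$ to zero, we see that the minimizer satisfies

$$\tanh4r\le\frac{4|d_1|}{1+3J-|d_2|} \tag{5.3}$$

at every $k$ with $|d_2|<1$. The integrals $d_1$ and $d_2$ have smooth compactly supported amplitudes, and phases whose derivatives are $-2F_k$ and $-4F_k$. Repeated integration by parts shows that both are $O(k^{-\infty})$. Hence $\beta=O(k^{-\infty})$, and the state is Hadamard. On a three-torus, (3.7) splits into one equation per real mode, so these modes give the state of the Theorem.

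*Total variation.* For $\nu=1$, assume that $s'$ has no zero on $[\eta_0,\eta_f]$. By (5.1), $(|v_k|^2)'=-s'/(4k^3)+O(k^{-5})$. For large $k$ it has a fixed sign, and $I_1(v_k)\ge\text{const}\cdot k^{-3}$. The minimizer then obeys

$$I_1(v_k)\ge I_1(u_k)\ge\Big|\int w\,(|u_k|^2)'\Big|\ge I_1(v_k)\cosh2r-\Big|\int w'v_k^2\Big|\sinh2r .$$

It follows that

$$\tanh r\le\frac{\big|\int w'v_k^2\big|}{I_1(v_k)}=O(k^{-\infty}). \tag{5.4}$$

So the original integrand of [1] also selects a Hadamard state. In hybrid LQC with vanishing inflaton potential, $s$ is proportional to $a^{-4}$ [2, 19]. There the assumption on $s'$ holds for every window whose support excludes the bounce.

In both cases we conclude that the Bogoliubov coefficient between the exact minimizer and any SLE is $O(k^{-\infty})$. The UV expansion used in [4] is thus a consequence of the smeared minimization.

## VI. Conclusion and discussion

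We have shown that minimizing the mean-square oscillation of the two-point function over a smooth window selects a single state on any spatially compact globally hyperbolic spacetime, and that this state is Hadamard. The only obstruction is a static zero mode. The Hadamard property is not imposed on the competing states. It follows from the minimum condition (3.7), because each use of the time average gains half a derivative.

By uniqueness, the NO vacuum is invariant under every isometry that preserves each slice and the potential. If $A$ is positive and independent of time, the ground state is invariant under all the reflections and satisfies (3.7). It is then the NO vacuum for every window. In general the state depends on the foliation and on the window, as an SLE does.

The smoothness of the window enters in Lemma 1 and in the decay of (5.3) and (5.4). Sharp endpoints produce boundary terms in those steps, so our results do not cover the sharp-interval prescription of [1]. We have also left open the total-variation functional on inhomogeneous backgrounds, and the case of noncompact inhomogeneous sections, where the compactness arguments of Sections III and IV would need an infrared substitute.

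## Appendix: NO vacua and SLEs during kinetic dominance

In a classical kinetically dominated phase, $a\propto\sqrt\eta$ and $s=1/(4\eta^2)$. The Hankel modes $W_k=\sqrt{\pi\eta/4}\,H_0^{(2)}(k\eta)$ of [25] have the expansion (5.1), as noted in [4], so we may take $v_k=W_k$. Fix a window $w$ with $\eta_0>0$, and move it away from the singularity by setting $w_\ell(\eta)=\ell^{-1}w(\eta/\ell)$.

Since $W_k(\ell\eta)=\ell^{1/2}W_{k\ell}(\eta)$, minimizing $I_\nu$ for $(k,w_\ell)$ is the same problem as for $(k\ell,w)$. Moreover, $s'$ has no zero. Equations (5.3) and (5.4) therefore give $r=O((k\ell)^{-\infty})$ for both NO vacua.

For the SLE with squared test function $w_\ell$, Olbermann's formula [6] reads

$$\tanh2r=\frac{\big|\int w_\ell\,a^{-1}\big[((W_k/a)')^2+k^2(W_k/a)^2\big]\big|}{\int w_\ell\,a^{-1}\big[|(W_k/a)'|^2+k^2|W_k/a|^2\big]} .$$

This ratio also depends only on $k\ell$. At $\ell=1$ the denominator grows like $k$, while the numerator is $O(k^{-\infty})$ by integration by parts. So again $r=O((k\ell)^{-\infty})$.

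Finally, $e^{-2r}\le|u_k|^2/|v_k|^2\le e^{2r}$ at all times, whatever background follows the kinetic phase. Let $\mathcal P_W$ be the primordial spectrum of the Hankel state. As long as the window lies in that phase, each of the three states has a spectrum satisfying, for every $n$,

$$\frac{\mathcal P(k)}{\mathcal P_W(k)}=1+O\big((k\ell)^{-n}\big),\qquad k\ell\to\infty .$$

For the smeared prescriptions, this gives a rate for the late-time agreement between SLEs and NO vacua discussed in [4].
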